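\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem{innermain}{Theorem}
\newenvironment{maintheorem}[1]{\renewcommand\theinnermain{#1}\innermain}{\endinnermain}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rra}{\rightrightarrows}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Var}{Var}
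\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Lie's third theorem for elastic groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every Lie algebroid, whether or not it comes from a Lie groupoid, is the Lie algebroid of a Hausdorff elastic diffeological groupoid. Differentiation is that of Aintablian and Blohmann, and our integration is functorial for arbitrary morphisms of Lie algebroids. The groupoid is freely generated by algebroid paths, and its plots are required to be smooth only transversally to path homotopy. To see that it is elastic, we extend Miyamoto's theorem on Q-charts to maps along which plots lift uniquely to first order. The groupoid contains non-constant curves of zero velocity, and we show that in general no elastic integration can avoid them. As an application, we integrate every Poisson manifold to an elastic symplectic groupoid.
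\end{abstract}

\tableofcontents

\section{Introduction}

Lie's third theorem does not extend from Lie algebras to Lie algebroids. Almeida and Molino \cite{AM85} found the first counterexample, and Crainic and Fernandes \cite{CF03} determined the exact obstruction.

\begin{theorem*}[Crainic--Fernandes]
A Lie algebroid is the Lie algebroid of a Lie groupoid if and only if its monodromy groups are locally uniformly discrete.
\end{theorem*}

One may hope to remove the obstruction by enlarging the category of manifolds. Blohmann's elastic diffeological spaces \cite{Blo24} are a natural candidate, because they have tangent bundles and a Lie bracket of vector fields. Aintablian and Blohmann \cite{AB25} showed that a differentiable groupoid in this category, which we call an \emph{elastic groupoid}, has a Lie algebroid given by its invariant vector fields. Miyamoto \cite{Miy25} used this Lie functor to integrate some non-enlargeable Banach-Lie algebras. His key idea is that dividing by a diffeologically discrete group of periods, even a dense one, changes neither elasticity nor tangent spaces.

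Whether every Lie algebroid comes from an elastic groupoid has remained open, because the obvious candidate appears to fail. That candidate is the Weinstein groupoid $\cG(A)$ of paths modulo homotopy. Villatoro \cite[Introduction]{Vil23} remarks that it does not appear to be elastic in general, and that it is therefore unclear whether the elastic theory is suitable for non-integrable algebroids. Aintablian and Blohmann point to the same difficulty, in particular for non-transitive algebroids \cite[final section]{AB25}. We answer the question affirmatively, using a different groupoid. Instead of identifying homotopic paths, we keep them distinct and make homotopies invisible to the tangent functor.

\subsection{Summary of results}

Our first result concerns elasticity. Miyamoto proved that it descends along Q-charts, such as $\R\to\R/(\mathbb Z+\sqrt2\,\mathbb Z)$. Germs of plots lift uniquely along a Q-chart once a base point is chosen, so the zig-zags that define tangent vectors can be lifted one link at a time. We observe that lifts only need to be unique to first order. We call the resulting maps \emph{soft} (Definition \ref{def:soft}). Their fibers may be connected and very large.

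\begin{maintheorem}{I}
Let $f\colon X\to Y$ be a soft map. If $Y$ is elastic, then so is $X$. If $X$ is elastic and $f$ is surjective, then $Y$ is elastic.
\end{maintheorem}

Next, we put a diffeology on the free groupoid $\cF(A)$ generated by the paths of a Lie algebroid $A$, and connect $\cF(A)$ to a manifold by two soft maps. This gives our main result.

\begin{maintheorem}{II}
There is a functor $\cF$ from Lie algebroids, with arbitrary morphisms, to elastic groupoids, together with a natural isomorphism $\Lie(\cF(A))\cong A$. If $A$ has base $M$, then $\cF(A)$ has base $M$, Hausdorff D-topology, and connected source fibers, and each of its tangent spaces has dimension $\dim M+\rank A$.
\end{maintheorem}

Call a smooth curve \emph{stationary} if its velocity is everywhere zero. The groupoid $\cF(A)$ has many stationary curves, even when $A$ is integrable, and collapsing them recovers $\cG(A)$ (Proposition \ref{prop:weinstein}). The next theorem gives a version of Lie's second theorem, and shows that such curves cannot be avoided in general.

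\begin{maintheorem}{III}
\textup{(a)} Let $H$ be an elastic groupoid in which every stationary curve is constant, and for which $\Lie(H)$ is a Lie algebroid in the ordinary sense. Then every morphism of Lie algebroids $A\to\Lie(H)$ is the derivative of exactly one smooth morphism $\cF(A)\to H$.

\textup{(b)} There is a Lie algebroid of rank $3$ over $S^2\times\R$ such that every elastic groupoid integrating it contains a non-constant stationary curve.
\end{maintheorem}

Finally, we apply the construction to cotangent algebroids.

\begin{maintheorem}{IV}
For every Poisson manifold $M$, the groupoid $\cF(T^*M)$ carries a closed multiplicative $2$-form which is non-degenerate on every tangent space, and for which the target map is Poisson.
\end{maintheorem}

\subsection{Remarks on the literature}

The integration of algebroids by paths is due to Cattaneo and Felder \cite{CaF01}, \v{S}evera \cite{Sev05}, and Crainic and Fernandes \cite{CF03}. Two earlier theorems make $\cG(A)$ into an integration of an arbitrary $A$. Tseng and Zhu \cite{TZ06} refine it to a groupoid in \'etale stacks, and treat Poisson manifolds in \cite{TZ04}. Their multiplication is associative up to coherent isomorphism. Villatoro \cite{Vil23} shows that $\cG(A)$ is a quasi-\'etale diffeological groupoid, and defines the Lie algebroid of such a groupoid by covering it with a local Lie groupoid. His theorem is the closest to Theorem II. The difference is that we recover $A$ from the tangent bundle and the invariant vector fields of the groupoid itself. Androulidakis \cite{And21} also studies the diffeology of $\cG(A)$.

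Theorem I extends \cite[Theorem 3.24]{Miy25}. We take from that paper both the lifting of zig-zags and the use of a parabola to compare two plots to first order. For Q-charts with elastic domain, the pullback property in Proposition \ref{prop:pullback} is due to Shiobara \cite{Shi26}. Christensen and Wu \cite{CW16} showed that a topological space, with all continuous maps as plots, has trivial internal tangent spaces. Our diffeology applies their observation along the homotopy classes of paths.

The charts and variations of Section \ref{sec:words} are a version of the homotopy foliation of \cite{CF03}. Using reduced words to get strict associativity goes back to Milnor \cite{Mil56}, and Fernandes and Michiels \cite{FM20} study integrability through words in a local Lie groupoid. The formula for the $2$-form in Theorem IV is that of \cite{CaF01,CF04}. What we add is a groupoid on which it is always non-degenerate.

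\subsection{Structure of the paper}

Section \ref{sec:soft} recalls elastic spaces and groupoids, and proves Theorem I. Section \ref{sec:words} constructs charts on spaces of words, and shows that they are compatible with cancellation. Section \ref{sec:integration} defines $\cF(A)$ and proves Theorem II. Section \ref{sec:applications} proves Theorems III and IV. Appendix \ref{sec:appendix} collects the classical local facts about Lie algebroids that we use.

\section{Soft maps}\label{sec:soft}

In Subsection \ref{sub:elastic} we recall the tangent functor and the axioms of elasticity. In Subsection \ref{sub:along} we transport these axioms along soft maps, and in Subsection \ref{sub:groupoids} we do the same for groupoids.

We use the basic language of diffeology from \cite{Igl13}. Manifolds and Lie algebroids are finite-dimensional, Hausdorff, and second-countable.

\subsection{Elastic spaces}\label{sub:elastic}

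For a diffeological space $X$ and $k\geq1$, let $L_kX$ be the colimit, over all plots $p\colon V\to X$ with $V\subseteq\R^n$, of the spaces $V\times(\R^n)^k$. Its elements are the classes $p_*(v,\vec e\,)$ under the relation generated by
\[
(pg)_*(v,\vec e\,)=p_*(g(v),D_vg\,\vec e\,),
\]
and it has the quotient diffeology. The \emph{tangent bundle} is $TX\coloneqq L_1X$, with footprint $\pi\colon TX\to X$. We write $T_kX$ for its $k$-fold fiber power over $X$.

For a germ of a plot $c\colon(\R^k,0)\to X$, set $\partial^kc\coloneqq c_*(0,e_1,\dots,e_k)$, where $(e_i)$ is the standard basis. The plots of $L_kX$ are exactly the maps that locally have the form
\begin{equation}\label{eq:plots}
v\mapsto\partial^kP(v,\cdot),\qquad P\text{ a plot of }X.
\end{equation}
Indeed, $v\mapsto p_*(x(v),w_1(v),\dots,w_k(v))$ arises from $P(v,r)=p(x(v)+\sum r_iw_i(v))$. Applying this twice, every element of $T^2X$ has the form $\partial^{1,1}S\coloneqq T^2S(0,e_1,e_2,0)$ for a germ $S\colon(\R^2,0)\to X$. We write $S^\dagger(r,t)\coloneqq S(t,r)$.

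\begin{definition}[{\cite[Definition 4.1]{Blo24}}]
A diffeological space $X$ is \emph{elastic} if the following hold.
\begin{itemize}
\item[(E1)] The natural maps $\theta_k\colon L_kX\to T_kX$ are diffeomorphisms.
\item[(E2)] There is a smooth map $\tau\colon T^2X\to T^2X$ with $\tau(\partial^{1,1}S)=\partial^{1,1}S^\dagger$ for all $S$.
\item[(E3)] The map $\lambda\colon TX\to T^2X$, $p_*(v,e)\mapsto T^2p(v,0,0,e)$, is an induction.
\item[(E4)] The natural maps $\nu_k\colon TT_kX\to T^2X\times_{TX}\dots\times_{TX}T^2X$ are injective, where the fiber product is taken along $T\pi$.
\item[(E5)] Every space $T_{k_1}\cdots T_{k_n}X$ satisfies (E1)--(E4).
\end{itemize}
\end{definition}

Disjoint unions of manifolds are elastic, with their usual tangent bundles. By \cite[Theorem 4.2]{Blo24}, elastic spaces form a tangent category with scalar multiplication by $\R$. In particular, their tangent spaces are vector spaces and tangent maps are fiberwise linear. The bracket of vector fields $\xi$ and $\eta$ is determined by
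\[
\lambda_2(\eta,[\xi,\eta])=T\eta\circ\xi-\tau\circ T\xi\circ\eta,
\]
where $\lambda_2\colon T_2X\to T^2X$ is a natural injection. Every operation in this formula is natural, so vector fields related by a smooth map have related brackets. On manifolds this is the usual bracket.

\subsection{Elasticity along soft maps}\label{sub:along}

\begin{definition}\label{def:soft}
A smooth map $f\colon X\to Y$ is \emph{soft} if the following hold for all $n,l\geq0$. All germs are germs of plots.
\begin{itemize}
\item[(S1)] Given $p\colon(\R^n,0)\to X$ and $h\colon(\R^n\times\R^l,0)\to Y$ with $h(v,0)=fp(v)$, there is $P\colon(\R^n\times\R^l,0)\to X$ with $fP=h$ and $P(v,0)=p(v)$.
\item[(S2)] Given $p,p'\colon(\R^n,0)\to X$ with $p(0)=p'(0)$ and $fp=fp'$, there is $P\colon(\R^n\times\R,0)\to X$ with
\[
P(v,0)=p(v),\qquad P(v,|v|^2)=p'(v),\qquad fP(v,r)=fp(v).
\]
\end{itemize}
\end{definition}

By (S1) with $n=0$, a surjective soft map is a subduction.

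\begin{example}\label{ex:unique}
Suppose that every germ $h$ of a plot of $Y$ has exactly one lift through each point of $f^{-1}(h(0))$. Then $f$ is soft. For (S1), lift $h$ through $p(0)$. In (S2) we have $p=p'$, and we take $P(v,r)=p(v)$. Q-charts have this unique lifting property; see the proof of \cite[Lemma 3.20]{Miy25}.
\end{example}

\begin{lemma}\label{lem:stable}
Finite products and pullbacks of soft maps are soft. If $f_i\colon X_i\to Y_i$ are soft maps over a space $Z$, then $X_1\times_ZX_2\to Y_1\times_ZY_2$ is soft. These operations preserve surjectivity.
\end{lemma}
\begin{proof}
For a product, solve (S1) and (S2) in each factor. For a pullback $X\times_YY'\to Y'$, the $Y'$-component of $P$ is prescribed, and softness of $f$ supplies the $X$-component. The map between fiber products is a pullback of $f_1\times f_2$.
\end{proof}

\begin{proposition}\label{prop:pullback}
If $f\colon X\to Y$ is soft, then $L_kX\to X\times_YL_kY$ is a diffeomorphism for every $k\geq1$.
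\end{proposition}
\begin{proof}
By \eqref{eq:plots}, a plot of $X\times_YL_kY$ is locally $v\mapsto(p(v),\partial^kh(v,\cdot))$ with $h(v,0)=fp(v)$. For $P$ as in (S1), the plot $v\mapsto\partial^kP(v,\cdot)$ lifts it. Our map is therefore a subduction, and it remains to prove that it is injective.

If $p,p'$ are as in (S2), then $p_*(0,\vec e\,)=p'_*(0,\vec e\,)$, because $v\mapsto(v,0)$ and $v\mapsto(v,|v|^2)$ have the same value and derivative at $0$. Now fix $x\in X$. To a triple $(h,v,\vec e\,)$, where $h$ is a plot of $Y$ with $h(v)=f(x)$, assign $\tilde h_*(v,\vec e\,)$, where $\tilde h$ is a local lift of $h$ with $\tilde h(v)=x$. Such a lift exists by (S1), and we have just seen that its choice does not matter. The assignment is constant across each link $h=h'g$ of a zig-zag, since $\tilde h'g$ is a lift of $h$. It thus defines a left inverse of $(L_kX)_x\to(L_kY)_{f(x)}$.
\end{proof}

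It follows that $T_kX\cong X\times_YT_kY$. Hence $T_kf$ is a pullback of $f$, and is again soft. By induction, for every composite $R=T_{k_1}\cdots T_{k_n}$,
\begin{equation}\label{eq:R}
RX\cong X\times_YRY,\quad\text{and $Rf$ is soft, and is surjective if $f$ is.}
\end{equation}

\begin{maintheorem}{I}
Let $f\colon X\to Y$ be a soft map. If $Y$ is elastic, then so is $X$. If $X$ is elastic and $f$ is surjective, then $Y$ is elastic.
\end{maintheorem}
\begin{proof}
By \eqref{eq:R}, it suffices to transport (E1)--(E4). By Proposition \ref{prop:pullback}, \eqref{eq:R}, and naturality, the maps $\theta_k$, $\lambda$, $\nu_k$ for $X$ are obtained from those for $Y$ by applying $X\times_Y-$. This functor preserves injections, inductions, and diffeomorphisms.

When $f$ is surjective, it also reflects them. This is clear for injectivity and surjectivity. Suppose that $m\colon E\to E'$ is a smooth map over $Y$ whose base change is an induction, and that $mc$ is a plot. Locally lift the projection of $mc$ in $Y$ to a plot $p$ of $X$. Then $(p,mc)$ is a plot of $X\times_YE'$, so $(p,c)$ is a plot of $X\times_YE$, and $c$ is a plot. This settles (E1), (E3), and (E4).

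For (E2), if $\tau_Y$ exists, then $\tau_X\coloneqq\id\times\tau_Y$ has the required property on $T^2X\cong X\times_YT^2Y$. Conversely, assume that $\tau_X$ exists and $f$ is surjective. Suppose that $\partial^{1,1}S_1=\partial^{1,1}S_2$ in $T^2Y$, and lift $S_1,S_2$ through a common point of $X$. By \eqref{eq:R} the lifts define the same element of $T^2X$. Applying $T^2f\circ\tau_X$ gives $\partial^{1,1}S_1^\dagger=\partial^{1,1}S_2^\dagger$, so $\tau_Y$ is well defined. It is smooth because $\tau_Y\circ T^2f=T^2f\circ\tau_X$ and $T^2f$ is a subduction.
\end{proof}

\subsection{Elastic groupoids}\label{sub:groupoids}

Fix a manifold $M$. A \emph{graph} over $M$ is a diffeological space $G$ with smooth maps $\alpha,\beta\colon G\to M$, called source and target. Its spaces of composable strings are $G_0=M$ and $G_{k+1}=G\times_MG_k$. For a diffeological groupoid $G\rra M$, let $VG\subseteq TG$ be the set of vectors that $T\alpha$ sends to zero, and let $\Lie(G)$ be its restriction to the units.

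\begin{definition}
A diffeological groupoid $G\rra M$ is an \emph{elastic groupoid} if the following hold for all $n\geq1$ and $k\geq0$.
\begin{itemize}
\item[(D1)] The spaces $G_k$, $\;T^nG\times_{T^nM}T^nG_k$, $\;T^nG\times_{T^nM}G_k$, and $T_nG\times_{T_nM}G_k$ are elastic. In the last two, $G_k$ maps by its target followed by the zero section.
\item[(D2)] The natural map $T^nG_{k+1}\to T^nG\times_{T^nM}T^nG_k$ is a diffeomorphism.
\item[(D3)] The space $\Lie(G)$ is elastic.
\end{itemize}
\end{definition}

These are the differentiable groupoid objects of \cite[Definition 3.5]{AB25}, in the category of elastic spaces, whose base is a manifold. Indeed, testing on plots shows that a pullback in that category, when it exists, is the diffeological pullback.

By (D2), $TG\rra TM$ is a groupoid. Right translation gives a smooth map
\[
\mu_G\colon VG\to\Lie(G),\qquad \mu_G(v)=v\cdot0_{g^{-1}}\quad(v\in V_gG),
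\]
which covers $\beta$ and is a linear isomorphism on each fiber. A section $\xi$ of $\Lie(G)$ determines the right-invariant vector field $\xi^G$ with $\mu_G\circ\xi^G=\xi\circ\beta$. The main theorem of \cite{AB25} says that these vector fields are closed under the bracket, and that this bracket and the anchor $T\beta$ make $\Lie(G)$ an abstract Lie algebroid. We say that $G$ \emph{integrates} $A$ if there is a fiberwise linear diffeomorphism $\Lie(G)\cong A$ over $M$ that preserves anchors and brackets.

\begin{proposition}\label{prop:criterion}
Let $G\rra M$ be a diffeological groupoid. Suppose there are soft maps of graphs $G\leftarrow X\to N$, the first of them surjective, where $N$ is a disjoint union of manifolds on which $\alpha$ and $\beta$ are submersions. Then $G$ satisfies \textup{(D1)} and \textup{(D2)}.
\end{proposition}
\begin{proof}
Both conditions make sense for any graph. They hold for $N$, where all the fiber products are taken along submersions. Let $f\colon X\to Y$ be a soft map of graphs. By Lemma \ref{lem:stable} and \eqref{eq:R}, it induces soft maps between the corresponding spaces in (D1), and these are surjective if $f$ is. Theorem I then carries (D1) from $N$ to $X$, and from $X$ to $G$. By \eqref{eq:R}, the map in (D2) for $X$ is the base change of the one for $Y$ along the soft map $X_{k+1}\to Y_{k+1}$. So (D2) is carried in the same way.
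\end{proof}

\section{Words of algebroid paths}\label{sec:words}

In Subsection \ref{sub:charts} we write the space of words locally as the product of a manifold and a normed space. In Subsection \ref{sub:variations} we show that the slices of this product do not depend on the chart. In Subsection \ref{sub:cancellation} we compare charts on words of different lengths.

Fix a Lie algebroid $A\to M$ of rank $\ell$, with anchor $\rho$. We write $\ul\xi\in M$ for the base point of $\xi\in A$. For each $x\in M$, fix a \emph{box} $U_x=B_x\times\R^\ell$ about $x$, with its maps $\alpha$, $\beta$, and $\mu$ (Definition \ref{def:box}). One should think of a coordinate neighborhood of the unit at $x$ in a local Lie groupoid, with its source, target, and right Maurer--Cartan form.

\subsection{Charts}\label{sub:charts}

A \emph{path} is a smooth map $\gamma\colon[0,1]\to A$ with $\rho\gamma=\frac{d}{dt}\ul\gamma$. The set $\cP$ of paths is metrizable in the compact-open topology, and the zero paths $0_x$ form a closed subset.

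A \emph{letter} is a formal symbol $\gamma^{+1}=\gamma$ or $\gamma^{-1}$. It \emph{traverses} $\gamma$, or the path $t\mapsto-\gamma(1-t)$, respectively. A \emph{word} is a string $w=\gamma_k^{\epsilon_k}\cdots\gamma_1^{\epsilon_1}$ of letters, read from right to left, in which each letter starts where the previous one ends. We view $w$ as a piecewise smooth map $w(t)$ on $[0,k]$, with the $i$th letter traversed on $[i-1,i]$. It may jump at the integers, but $\ul w$ is continuous. Its source and target are $\alpha(w)=\ul w(0)$ and $\beta(w)=\ul w(k)$.

The words with signs $\epsilon=(\epsilon_i)$ form a subspace $W_\epsilon\subseteq\cP^k$. Let $W$ be the disjoint union of the $W_\epsilon$ with $k\geq1$. A map $q\colon V\to W_\epsilon$ from a manifold is a \emph{smooth family} if each letter is smooth as a map $V\times[0,1]\to A$.

For each path $\gamma$, choose a smooth, compactly supported, time-dependent section $a^\gamma_t$ with $a^\gamma_t(\ul\gamma(t))=\gamma(t)$. For zero paths, choose $a^\gamma=0$. To the letter $\gamma^{-1}$ assign $-a^\gamma_{1-t}$. A word $w\in W_\epsilon$ then determines a piecewise smooth section $a^w_t$, for $t\in[0,k]$. Let $\Phi^w_t$ be its flow on $A$, covering $\phi^w_t$ (Subsection \ref{sub:flows}). For $u\in W_\epsilon$, set
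\[
u^w(t)\coloneqq(\Phi^w_t)^{-1}\big(u(t)-a^w_t(\ul u(t))\big).
\]
By Lemma \ref{lem:gauge}, $u\mapsto u^w$ is a homeomorphism of $W_\epsilon$. It preserves the source, it sends $w$ to zero, and both it and its inverse preserve smooth families.

Let $O_w$ be the set of $u\in W_\epsilon$ for which there is a continuous curve $g\colon[0,k]\to U_{\alpha(w)}$, smooth on each $[i-1,i]$ and lying in one $\alpha$-fiber, such that
\[
g(0)=(\alpha(u),0),\qquad\mu(\dot g)=u^w.
\]
This curve is unique by Lemma \ref{lem:develop}. We call it the \emph{$w$-curve} of $u$, and define
\[
f_w\colon O_w\to U_{\alpha(w)},\qquad f_w(u)\coloneqq g(k).
\]
Then $w\in O_w$ and $f_w(w)=(\alpha(w),0)$. Moreover,
\begin{equation}\label{eq:ends}
\alpha(u)=\alpha(f_w(u)),\qquad\beta(u)=\phi^w_k\big(\beta(f_w(u))\big).
\end{equation}

Let $Z_k$ be the space of continuous maps $z\colon[0,k]\to\R^\ell$ that are smooth on each $[i-1,i]$ and vanish at $0$ and $k$, with the norm $\sup|\dot z|$. For $n=(x,c)\in U_{\alpha(w)}$ and $z\in Z_k$, let $\kappa_w(n,z)$ be the word whose $w$-curve is $t\mapsto(x,\frac tkc+z(t))$.

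\begin{lemma}\label{lem:chart}
The set $O_w$ is open, and $\kappa_w\colon U_{\alpha(w)}\times Z_k\to O_w$ is a homeomorphism with $f_w\kappa_w(n,z)=n$. A family in $O_w$ is smooth if and only if its $w$-curves are jointly smooth in the parameter and in $t\in[i-1,i]$, for each $i$.
\end{lemma}
\begin{proof}
The map $\kappa_w$ is a bijection by construction. The path $u^w=\mu(\dot g)$ depends continuously on $(g,\dot g)$, and smoothly in smooth families. Conversely, $g$ solves the differential equation \eqref{eq:ode}, whose coefficients are smooth functions of $u^w(t)$. Solvability on $[0,k]$ persists under uniformly small changes of the coefficients and the initial value. The solution and its derivative depend continuously on these data, and smoothly in smooth families.
\end{proof}

\subsection{Variations}\label{sub:variations}

A \emph{vertical family} is a smooth family $u=(u_r)_{r\in I}$ of words with constant source, where $I$ is an open interval. A \emph{companion} of $u$ is a continuous map $b\colon I\times[0,k]\to A$ with $b(r,0)=0$, such that on each strip $I\times[i-1,i]$ it is smooth and $u\,dt+b\,dr$ is a morphism of Lie algebroids. There is at most one companion, because \eqref{eq:morphism} is a linear differential equation for $b(r,\cdot)$. The \emph{variation} of $u$ is
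\[
\var(u)(r)\coloneqq b(r,k)\in A_{\beta(u_r)}.
\]

\begin{lemma}
Every vertical family has a companion. Whenever $u_r\in O_w$, we have
\begin{equation}\label{eq:var}
\var(u)(r)=\Phi^w_k\,\mu\big(\partial_rf_w(u_r)\big).
\end{equation}
\end{lemma}
\begin{proof}
By uniqueness we may work locally in $r$, and so assume that $u$ lies in $O_w$. Let $g(r,\cdot)$ be the $w$-curve of $u_r$. On each strip, $\mu\circ Tg=u^w\,dt+\mu(\partial_rg)\,dr$ is a morphism. By Lemma \ref{lem:gauge}, so is $u\,dt+b\,dr$, where $b=\Phi^w_t\mu(\partial_rg)$. Since $g(r,0)$ is constant, $b(r,0)=0$.
\end{proof}

A \emph{homotopy} is a vertical family with zero variation. The following rules come directly from the definition of a companion.
\begin{itemize}
\item[(V1)] We have $\rho\var(u)=\partial_r\beta(u_r)$. In particular, a homotopy has constant target.
\item[(V2)] If $u$ is vertical, $u'$ is a homotopy, and $uu'$ is defined, then $\var(uu')=\var(u)$. Indeed, both companions vanish at the junction, so they can be concatenated.
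\item[(V3)] The inverse of a homotopy is a homotopy, with companion $b(r,k-t)$.
\item[(V4)] If $\psi\colon A\to A'$ is a morphism, applied letter by letter, then $\var(\psi u)=\psi\var(u)$.
\end{itemize}

\begin{definition}
A map from an open set $O\subseteq W$ to a manifold is \emph{basic} if it is smooth on smooth families in $O$, and constant on homotopies in $O$.
\end{definition}

This notion does not depend on the boxes or on the sections $a^\gamma$.

\begin{lemma}\label{lem:basic}
The map $f_w$ is basic. If $\Theta$ is basic near $u\in O_w$, then there is a unique smooth germ $h$ at $f_w(u)$ such that $\Theta=h\circ f_w$ near $u$.
\end{lemma}
\begin{proof}
By \eqref{eq:ends} and \eqref{eq:var}, a smooth one-parameter family in $O_w$ is a homotopy if and only if $f_w$ is constant on it. With Lemma \ref{lem:chart}, this gives the first claim. For the second, write $u=\kappa_w(n_0,z_0)$, and work in a product neighborhood of $(n_0,z_0)$ whose second factor is a ball. Segments in this ball are homotopies, so $\Theta\kappa_w(n,z)=\Theta\kappa_w(n,z_0)$. The right side is smooth in $n$, and it is the only possible $h(n)$.
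\end{proof}

\subsection{Cancellation}\label{sub:cancellation}

A \emph{deletion} removes from a word either a letter $0_x^{\pm1}$ or an adjacent pair $\gamma^{\pm1}\gamma^{\mp1}$. Here we allow an empty word at each point of $M$. Words modulo deletions form a groupoid
\[
F=\cF(A)\rra M,
\]
which is the free groupoid on the non-zero paths. We write $[w]$ for the class of $w$. Each class contains a unique word admitting no deletion, and every word in the class reduces to it by deletions. If $w$ is the empty word at $x_0$, we let $O_w$ consist of the empty words at the points $x\in B_{x_0}$, and $f_w$ sends such a word to $(x,0)$.

\begin{lemma}\label{lem:deletion}
Suppose that a deletion turns $w$ into $w_1$. Then the flows of $a^w$ and $a^{w_1}$ have the same final value. If a deletion of the same kind, in the same position, turns $u\in O_w$ into $u_1$, then $u_1\in O_{w_1}$ and $f_{w_1}(u_1)=f_w(u)$.
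\end{lemma}
\begin{proof}
On a deleted zero letter we have $a^w=0$, so $\Phi^w_t$ is constant there. If $u$ also vanishes there, then so does $u^w$, and the $w$-curve $g$ is constant there.

If a deleted pair occupies $[j-1,j+1]$, then $a^w_{j+t}=-a^w_{j-t}$ for $0<t<1$. Hence $\Phi^w_{j+t}=\Phi^w_{j-t}$. If also $u(j+t)=-u(j-t)$, then the same identity holds for $u^w$, and uniqueness in \eqref{eq:ode} gives $g(j+t)=g(j-t)$.

In both cases $\Phi^w$ and $g$ take equal values at the two ends of the deleted interval. Cutting out that interval gives the flow of $a^{w_1}$ and the $w_1$-curve of $u_1$.
\end{proof}

For $y=[w]$ we may therefore write $\Phi^y\coloneqq\Phi^w_k$ and $\phi^y\coloneqq\phi^w_k$. Let $N_y$ be a copy of $U_{\alpha(y)}$, with base point $o_y=(\alpha(y),0)$, viewed as a graph with source $\alpha$ and target $\phi^y\circ\beta$. From now on we regard $f_w$ as a map to $N_{[w]}$. By \eqref{eq:ends}, it preserves source and target.

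For $w\in W$ and $u\in O_w$, Lemma \ref{lem:basic} gives a unique smooth germ
\[
h_{w,u}\colon(N_{[u]},o_{[u]})\to(N_{[w]},f_w(u))\quad\text{with}\quad f_w=h_{w,u}\circ f_u\text{ near }u.
\]
It preserves source and target. It is invertible, since the same lemma factors $f_u$ uniquely through $f_w$ near $u$. Uniqueness also shows that $h_{w,w}=\id$, and that for any representative $K$ of $h_{w,u}$,
\begin{equation}\label{eq:cocycle}
h_{w,u'}=K\circ h_{u,u'}\quad\text{for all $u'$ near $u$}.
\end{equation}

We need one more construction. Write $w^+\coloneqq w\,0_{\alpha(w)}$. For $u\in O_w$ we have $u^+\in O_{w^+}$ and $f_{w^+}(u^+)=f_w(u)$, since the curve is merely preceded by a constant piece. Using this for both $w$ and $u$ gives
\begin{equation}\label{eq:plus}
h_{w^+,u^+}=h_{w,u}.
\end{equation}
For $n=(x,c)\in N_{[w]}$, let $S_w(n)$ be the word whose $w^+$-curve is $t\mapsto(x,\min(t,1)\,c)$. This is a smooth family, and
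\[
S_w(o_{[w]})=w^+,\qquad f_{w^+}\circ S_w=\id.
\]
The first letter of $S_w(n)$ depends only on $n$ and $\alpha(w)$. If that letter ends at $x'$, then the remaining letters traverse $a^w_t(\phi^w_t(x'))$. By the computation in Lemma \ref{lem:deletion}, a deletion that turns $w$ into $w_1$ also turns $S_w(n)$ into $S_{w_1}(n)$, for all $n$ at once. Hence
\begin{equation}\label{eq:slice}
[w]=[w']\quad\text{implies}\quad[S_w(n)]=[S_{w'}(n)]\text{ for all }n.
\end{equation}

The next proposition is what allows the charts to descend to $F$.

\begin{proposition}\label{prop:coherence}
Let $w,w'\in W$ with $[w]=[w']$. There are open neighborhoods $O\subseteq O_w$ of $w$ and $O'\subseteq O_{w'}$ of $w'$ such that, whenever $u\in O$ and $u'\in O'$ satisfy $[u]=[u']$,
\[
\textup{(a)}\quad f_w(u)=f_{w'}(u'),\qquad\qquad\textup{(b)}\quad h_{w,u}=h_{w',u'}.
\]
\end{proposition}
\begin{proof}
Only finitely many paths $\gamma$ occur in $w$ or $w'$. Choose pairwise disjoint open neighborhoods $C_\gamma\subseteq\cP$ of them, such that $C_\gamma$ contains no zero path unless $\gamma$ is one. Let $O$ consist of those $u\in O_w$ whose $i$th path lies in $C_{\gamma_i}$ for all $i$, where $\gamma_i$ is the $i$th path of $w$. Define $O'$ likewise.

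Any deletion that applies to $u\in O$ also applies to $w$ in the same position. Indeed, if a path of $u$ is zero, then so is the corresponding path of $w$, and if two paths of $u$ are equal, then so are the corresponding paths of $w$. The shortened words are related in the same way. So we may reduce $u$ completely, to a word $u_*$, while performing the same deletions on $w$ to get a word $w_*$. Lemma \ref{lem:deletion} gives $f_w(u)=f_{w_*}(u_*)$. Likewise $f_{w'}(u')=f_{w'_*}(u_*)$, with the same $u_*$. Since the $C_\gamma$ are disjoint, $u_*$ determines the letters of both $w_*$ and $w'_*$. These words also have the same source. Thus $w_*=w'_*$, which proves (a).

For (b), shrink $O$ and $O'$ so that $u^+$ and $u'^+$ lie in the open sets that (a) provides for the pair $w^+,w'^+$. Then $S_u(n)$ and $S_{u'}(n)$ also lie in these sets for $n$ near $o_{[u]}$, and they have the same class by \eqref{eq:slice}. By (a) and \eqref{eq:plus},
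\[
h_{w,u}(n)=f_{w^+}(S_u(n))=f_{w'^+}(S_{u'}(n))=h_{w',u'}(n).\qedhere
\]
\end{proof}

\section{Integrating Lie algebroids}\label{sec:integration}

We prove Theorem II in three steps. In Subsection \ref{sub:diffeology} we make $F=\cF(A)$ a diffeological groupoid. In Subsection \ref{sub:two} we construct the soft maps required by Proposition \ref{prop:criterion}. In Subsection \ref{sub:lie} we compute the Lie algebroid.

\subsection{A diffeology on the free groupoid}\label{sub:diffeology}

\begin{definition}
Let $V\subseteq\R^n$ be open. A map $q\colon V\to W$ is \emph{admissible} if it is continuous and $\Theta\circ q$ is smooth, where defined, for every basic map $\Theta$. A \emph{plot} of $F$ is a map that locally has the form $v\mapsto[q(v)]$ with $q$ admissible.
\end{definition}

This is a diffeology, and it involves no choices. Smooth families are admissible. By Lemma \ref{lem:basic}, a map $q(v)=\kappa_w(n(v),z(v))$ is admissible if and only if $n$ is smooth and $z$ is continuous.

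\begin{lemma}\label{lem:admissible}
Pointwise products and inverses of admissible maps are admissible. If $\psi\colon A\to A'$ is a morphism and $q$ is admissible, then so is $\psi q$.
\end{lemma}
\begin{proof}
Inversion and $\psi$ are continuous and preserve smooth families. They preserve homotopies by (V3) and (V4). So they pull basic maps back to basic maps, and therefore preserve admissibility.

Let $q,q'$ be admissible and composable. Fix $v_0$, and set $w=q(v_0)$ and $w'=q'(v_0)$. Near $v_0$, write $q=\kappa_w(n,z)$ and $q'=\kappa_{w'}(n',z')$, where $z$ and $z'$ vanish at $v_0$. Set $q_r=\kappa_w(n,rz)$ and $q'_r=\kappa_{w'}(n',rz')$. These are composable by \eqref{eq:ends}. For fixed $v$, the family $r\mapsto q_r(v)q'_r(v)$ is a homotopy by (V2). By continuity and compactness, it lies in $O_{ww'}$ for all $r\in[-1,2]$ when $v$ is near $v_0$. Hence
\begin{equation}\label{eq:product}
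f_{ww'}(qq')=f_{ww'}(q_0q'_0)\quad\text{near }v_0.
\end{equation}
The right side is smooth, because $q_0q_0'$ is a smooth family.
\end{proof}

\begin{proposition}\label{prop:groupoid}
The assignment $A\mapsto\cF(A)$ is a functor from Lie algebroids to diffeological groupoids. The groupoid $\cF(A)$ has connected source fibers and Hausdorff D-topology.
\end{proposition}
\begin{proof}
The source and target of words are basic, and $x\mapsto0_x$ is a smooth family. With Lemma \ref{lem:admissible}, this shows that all the structure maps are smooth. A morphism $\psi$ respects deletions, so $\cF(\psi)[w]\coloneqq[\psi w]$ is well defined. It is smooth by the same lemma.

For a path $\gamma$ and $r\in[0,1]$, set
\begin{equation}\label{eq:shrink}
\gamma^{(r)}(t)\coloneqq r\gamma(rt).
\end{equation}
Applying this to the path traversed by the last letter of a word shrinks that letter to zero without moving the source. By induction on length, the source fibers are connected.

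Let $y\neq y'$. If their sources differ, then $\alpha$ separates them. Otherwise we use a classical argument for free topological groups. Let $\gamma_1,\dots,\gamma_m$ be the distinct paths in their reduced words. Choose $X_i\in\mathfrak{so}(3)$ whose exponentials freely generate a free group. Choose continuous functions $\chi_i\colon\cP\to\R$ that vanish on the zero paths and satisfy $\chi_i(\gamma_j)=\delta_{ij}$. Then $\gamma\mapsto\exp\sum\chi_i(\gamma)X_i$ extends to a morphism $F\to SO(3)$. It is continuous along every plot, and it takes different values at $y$ and $y'$.
\end{proof}

\subsection{Two soft maps}\label{sub:two}

Let $N\coloneqq\coprod_{y\in F}N_y$. Let $\tilde F$ be the set of pairs $(y,h)$, where $y\in F$ and $h$ is the germ at $o_y$ of a local diffeomorphism of $N$ preserving source and target. Define
\[
F\xleftarrow{\ \varpi\ }\tilde F\xrightarrow{\ \delta\ }N,\qquad\varpi(y,h)=y,\qquad\delta(y,h)=h(o_y).
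\]
The plots of $\tilde F$ are the maps that locally have the form
\begin{equation}\label{eq:tilde}
\tilde p(v)=\big([q(v)],\,K\circ h_{w,q(v)}\big).
\end{equation}
Here $q$ is admissible with values in $O_w$, and $K$ is a diffeomorphism between open subsets of $N$ that preserves source and target and is defined on the image of $f_wq$. For such a plot, $\delta\tilde p=Kf_wq$. Thus $\varpi$ and $\delta$ are smooth maps of graphs, where $(y,h)$ has the source and target of $y$.

By \eqref{eq:cocycle}, near any given $v_0$ we may rewrite \eqref{eq:tilde} so that $w=q(v_0)$. We then call the expression \emph{centered} at $v_0$. In that case, $K$ represents the second component of $\tilde p(v_0)$.

\begin{lemma}\label{lem:varpi}
The map $\varpi$ is surjective, and has the unique lifting property of Example \ref{ex:unique}. In particular, it is soft.
\end{lemma}
\begin{proof}
The point $(y,\id)$ lies over $y$. A germ $[q]$ lifts through $([q(0)],h)$ by \eqref{eq:tilde}, with $w=q(0)$ and $K$ representing $h$. Given two lifts through the same point, take centered expressions $(w,q,K)$ and $(w',q',K')$ for them. Then $[w]=[w']$, $[q]=[q']$, and $K=K'$ near $o_{[w]}$. By Proposition \ref{prop:coherence}(b), the two lifts agree near $0$.
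\end{proof}

\begin{lemma}\label{lem:delta}
The map $\delta$ is soft.
\end{lemma}
\begin{proof}
For (S1), take a centered expression for $\tilde p$, and write $q=\kappa_w(n,z)$. Let $\bar n(v,v')$ be a smooth germ into $N$ with $\bar n(v,0)=Kn(v)$. The map
\[
Q(v,v')\coloneqq\kappa_w\big(K^{-1}\bar n(v,v'),z(v)\big)
\]
is admissible and extends $q$. Substituting it in \eqref{eq:tilde} gives the required lift.

For (S2), let $\tilde p,\tilde p'$ be germs through the same point with $\delta\tilde p=\delta\tilde p'$. Take centered expressions $(w,q,K)$ and $(w',q',K)$. Then $[w]=[w']$ and $f_wq=f_{w'}q'\eqqcolon n$.

We first arrange that $w=w'$. The smooth families $S=S_w\circ n$ and $S'=S_{w'}\circ n$ have the same source and target as $q$ and $q'$, and $[S]=[S']$ by \eqref{eq:slice}. By Lemma \ref{lem:admissible}, the maps
\[
q^+S^{-1}S'\qquad\text{and}\qquad SS^{-1}q'^+
\]
are admissible. They represent $[q]$ and $[q']$, and both take the value $w^+(w^+)^{-1}w'^+$ at $0$. By Lemma \ref{lem:varpi}, they give centered expressions for $\tilde p$ and $\tilde p'$ with the same $K$.

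So we may assume that $q=\kappa_w(n,z)$ and $q'=\kappa_w(n,z')$, where $z,z'$ are continuous and vanish at $0$. Set $\chi(v,r)=\min(1,|r|/|v|^2)$ for $v\neq0$, set $\chi(0,r)=0$, and define
\[
Q(v,r)\coloneqq\kappa_w\Big(n(v),\ z(v)+\chi(v,r)\big(z'(v)-z(v)\big)\Big).
\]
The second argument is continuous, including along $v=0$, because $\chi$ is bounded and $z'(v)-z(v)\to0$ as $v\to0$. Hence $Q$ is admissible. It satisfies $Q(v,0)=q(v)$, $Q(v,|v|^2)=q'(v)$, and $f_wQ(v,r)=n(v)$. Substituting it in \eqref{eq:tilde} gives the plot required by (S2).
\end{proof}

\subsection{The Lie algebroid of the free groupoid}\label{sub:lie}

By Lemmas \ref{lem:varpi} and \ref{lem:delta} and Proposition \ref{prop:criterion}, the groupoid $F$ satisfies (D1) and (D2). By Theorem I and Proposition \ref{prop:pullback}, the tangent maps of $\varpi$ and $\delta$ at $(y,\id)$ are linear isomorphisms. They combine to a linear isomorphism $J_y\colon T_yF\to T_{o_y}N_y$, which commutes with $T\alpha$ and $T\beta$. For an admissible curve $q$ with $q(0)=w$ and $[w]=y$, formula \eqref{eq:tilde} with $K=\id$ gives
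\begin{equation}\label{eq:J}
J_y\big(\partial_r|_0[q(r)]\big)=\partial_r|_0f_w(q(r)).
\end{equation}
Define
\[
\Var\colon VF\to A,\qquad\Var|_{V_yF}\coloneqq\Phi^y\circ\mu\circ J_y.
\]
It restricts to a linear isomorphism $V_yF\to A_{\beta(y)}$ for each $y$. By \eqref{eq:var} and \eqref{eq:J}, every vertical family $u$ satisfies
\begin{equation}\label{eq:Var}
\Var(\partial_r[u_r])=\var(u)(r).
\end{equation}
By \eqref{eq:J}, every vector in $VF$ is the velocity of a vertical family of the form $\kappa_w(n(r),0)$. Thus \eqref{eq:Var} determines $\Var$, which is therefore independent of all choices.

\begin{maintheorem}{II}
There is a functor $\cF$ from Lie algebroids, with arbitrary morphisms, to elastic groupoids, together with a natural isomorphism $\Lie(\cF(A))\cong A$. If $A$ has base $M$, then $\cF(A)$ has base $M$, Hausdorff D-topology, and connected source fibers, and each of its tangent spaces has dimension $\dim M+\rank A$.
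\end{maintheorem}
\begin{proof}
Given Proposition \ref{prop:groupoid} and the discussion above, it remains to show that $\Var$ restricts to a natural isomorphism $\Lie(F)\to A$. This will also give (D3).

Fix $x\in M$, and consider the smooth map of graphs
\[
e\colon U_x=N_{1_x}\to F,\qquad e(n)\coloneqq[\kappa_{0_x}(n,0)].
\]
It sends $(x',0)$ to the unit at $x'$. By \eqref{eq:tilde}, it lifts along $\varpi$ to a smooth section of $\delta$ over $U_x$. Pulling back $\tilde F\times_NTN\cong T\tilde F\cong\tilde F\times_FTF$ along this section, we find that
\[
(\pi,Te)\colon TU_x\to U_x\times_FTF
\]
is a diffeomorphism. Moreover, \eqref{eq:var} and \eqref{eq:Var}, with $w=0_x$, give
\begin{equation}\label{eq:e}
\Var\circ\,Te=\mu\quad\text{on }\ker T\alpha.
\end{equation}
Consider the restriction of $\ker T\alpha$ to $B_x\times0$. It is mapped diffeomorphically onto $\Lie(F)|_{B_x}$ by $Te$, and onto $A|_{B_x}$ by $\mu$. So $\Var\colon\Lie(F)\to A$ is a fiberwise linear diffeomorphism, and $F$ is an elastic groupoid. This map preserves anchors by (V1), and it is natural by (V4).

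Identify $\Lie(F)$ with $A$ in this way. By (V2), with $u'$ constant, $\Var$ is invariant under right translation, so $\mu_F=\Var$. For a section $\xi$ of $A$, equation \eqref{eq:e} then says that the vector field $\vec\xi$ on $U_x$ is $e$-related to $\xi^F$. Therefore
\[
[\xi^F,\eta^F]\circ e=Te\circ[\vec\xi,\vec\eta\,]=Te\circ\overrightarrow{[\xi,\eta]}=[\xi,\eta]^F\circ e,
\]
where $[\xi,\eta]$ is the given bracket of $A$. Evaluating at $(x,0)$ shows that the bracket of $\Lie(F)$ agrees with that of $A$ at $x$.
\end{proof}

The Weinstein groupoid $\cG(A)$ consists of paths modulo homotopy. Its product is concatenation, after a reparametrization that is flat at the endpoints. Reparametrizing with fixed endpoints is a homotopy \cite[Section 1]{CF03}. Since $F$ is free, sending each path to its class defines a surjective morphism $F\to\cG(A)$.

\begin{proposition}\label{prop:weinstein}
Two arrows of $F$ have the same image in $\cG(A)$ if and only if they are joined by a finite chain of stationary curves.
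\end{proposition}
\begin{proof}
By \eqref{eq:J} and the invertibility of the germs $h_{w,u}$, a curve $[q]$ is stationary if and only if $f_wq$ is locally constant in every chart. In that case nearby words $q(r)$ and $q(r')$ are joined by a homotopy, namely a segment in $Z_k$. Conversely, homotopies give stationary curves. The relation in the statement is thus generated by homotopies of words.

A flat reparametrization of each strip turns a homotopy of words into a homotopy of their concatenations. So related arrows have the same image. For the converse, flatten the letters of $w^+$, so that it becomes smooth on $[0,k+1]$, and then reparametrize it so that it vanishes after time $1$. This relates $[w]$ to the class of a single path. Two single paths with the same image are homotopic by definition.
\end{proof}

\section{Integrating morphisms and Poisson structures}\label{sec:applications}

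In Subsection \ref{sub:morphisms} we map $\cF(A)$ into groupoids whose stationary curves are constant, and deduce that not every Lie algebroid has an integration of that kind. In Subsection \ref{sub:poisson} we construct the symplectic form.

\subsection{Morphisms and stationary curves}\label{sub:morphisms}

\begin{lemma}\label{lem:D}
Let $H\rra M$ be an elastic groupoid that integrates $A$, and in which every stationary curve is constant.
\begin{itemize}
\item[\textup{(i)}] If smooth curves $g,g'\colon\R\to H$ each have constant source, and $\mu_H(\dot g)=\mu_H(\dot g')$, then $g^{-1}g'$ is constant.
\item[\textup{(ii)}] There is a smooth morphism $D\colon\cF(A)\to H$ that is constant on homotopies and whose derivative is $\id_A$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), in the groupoid $TH$ we have $\dot g=\xi\cdot0_g$ and $\dot g'=\xi\cdot0_{g'}$ with the same $\xi$. So the velocity of $g^{-1}g'$ is $\dot g^{-1}\cdot\dot g'=0_{g^{-1}g'}$.

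For (ii), we first construct boxes that map to $H$. A frame $\xi_1,\dots,\xi_\ell$ of $A$ near $x$ defines a plot of $T_\ell H$. By (E1) and \eqref{eq:plots}, there is a smooth map $j$ from a neighborhood of $(x,0)$ in $M\times\R^\ell$ to $H$, with
\[
j(x',0)=1_{x'},\qquad\partial_{c_i}j(x',0)=\xi_i(x').
\]
The map $(x',c)\mapsto(\alpha j(x',c),c)$ fixes the points $(x',0)$ and has derivative $\id$ there. Using it to change coordinates, we may assume that $\alpha j(x',c)=x'$. After shrinking the domain to the product of an open set and a ball, $\beta j$ is a submersion, and $\mu\coloneqq\mu_H\circ Tj$ is a fiberwise isomorphism on vertical vectors. Each $\vec\xi$ is then $j$-related to $\xi^H$. Since $Tj$ is injective on each vertical tangent space, $[\vec\xi,\vec\eta\,]=\overrightarrow{[\xi,\eta]}$. Identifying the ball with $\R^\ell$, we obtain a box. We use these boxes for $\cF(A)$.

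Call a path $u$ on an interval $[t_0,t_1]$ \emph{short} if $u=\mu(\dot g)$ for a curve $g$ in an $\alpha$-fiber of one of these boxes. In that case, set
\[
D(u)\coloneqq j(g(t_1))\,j(g(t_0))^{-1}.
\]
This is independent of the box and of $g$, as we see by precomposing with a smooth surjection $\R\to[t_0,t_1]$ and applying (i). It is multiplicative under subdivision, it inverts under reversal, and it sends zero paths to units. By Lemma \ref{lem:develop}, every word can be cut into short pieces, and we define $D$ of the word as the product over the pieces. Passing to common refinements shows that this is well defined. We get a morphism of groupoids $D\colon F\to H$. It is smooth on smooth families, since one subdivision works for all nearby parameters, and solutions of \eqref{eq:ode} depend smoothly on parameters.

Let $u$ be a homotopy with companion $b$. By Lemma \ref{lem:develop}, we can cut $[r_0,r_1]\times[0,k]$ into a grid of rectangles, on each of which $u\,dt+b\,dr=\mu\circ Tg$ for a map $g$ into an $\alpha$-fiber of a box. On each rectangle, the two edge routes between opposite corners have the same value of $D$. Since $b$ vanishes at $t=0$ and $t=k$, it follows that $D(u_{r_0})=D(u_{r_1})$.

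Consequently $D(\kappa_w(n,z))=D(\kappa_w(n,0))$, which is smooth in $n$. So $D$ is smooth. Finally $De=j$, and \eqref{eq:e} shows that the derivative of $D$ is the identity.
\end{proof}

\begin{maintheorem}{III}
\textup{(a)} Let $H$ be an elastic groupoid in which every stationary curve is constant, and for which $\Lie(H)$ is a Lie algebroid in the ordinary sense. Then every morphism of Lie algebroids $A\to\Lie(H)$ is the derivative of exactly one smooth morphism $\cF(A)\to H$.

\textup{(b)} There is a Lie algebroid of rank $3$ over $S^2\times\R$ such that every elastic groupoid integrating it contains a non-constant stationary curve.
\end{maintheorem}
\begin{proof}
For (a), a morphism $\psi\colon A\to\Lie(H)$ is the derivative of $D\circ\cF(\psi)$. If $\Psi$ is any smooth morphism with derivative $\psi$, then $\mu_H\circ T\Psi=\psi\circ\Var$ on $VF$, by right invariance. Fix a path $\gamma$, and use \eqref{eq:shrink} to define $g(r)=\Psi[\gamma^{(\sin^2r)}]$. Both $g(0)$ and $\mu_H(\dot g)$ are determined by $\psi$. By Lemma \ref{lem:D}(i), so is $g(\pi/2)=\Psi[\gamma]$. The classes $[\gamma]$ generate $F$, so $\Psi$ is unique.

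For (b), let $\omega$ be an area form on $S^2$ of total area $1$, and let $s$ be the coordinate on $\R$. Let $A$ be the direct sum of the bundle tangent to the spheres and a trivial line bundle with unit section $\mathbf z$. The anchor is the first projection, and the bracket is
\[
[X+f\mathbf z,\,Y+g\mathbf z]=[X,Y]+\big(Xg-Yf+s\,\omega(X,Y)\big)\mathbf z.
\]
Fix $x\in S^2$. Choose a smooth map $\Sigma\colon\R\times[0,1]\to S^2$ that equals $x$ outside a compact subset of $(0,1)^2$, and for which $\Sigma^*\omega=\sigma\,dr\wedge dt$ has integral $-1$. Set $\eta(r,t)=-\int_0^r\sigma(r',t)\,dr'$. For each fixed $s$, the pair
\[
u=\partial_t\Sigma+s\,\eta\,\mathbf z,\qquad b=\partial_r\Sigma
\]
over $(\Sigma,s)$ satisfies \eqref{eq:morphism}. Since $b$ vanishes at $t=0$ and $t=1$, the family $u$ is a homotopy. It runs from the zero path at $(x,s)$ to $\gamma_{s,s}$, where
\[
\gamma_{s,r}(t)\coloneqq r\,\eta(1,t)\,\mathbf z(x,s).
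\]

Suppose that $A$ has an elastic integration $H$ in which every stationary curve is constant. By Lemma \ref{lem:D}(ii), the plot $P(s,r)=D[\gamma_{s,r}]$ satisfies $P(s,s)=P(s,0)$. Differentiating at $s=0$, and using linearity of $T_0P$, gives $\partial_rP(0,0)=0$. On the other hand, $r\mapsto\gamma_{0,r}$ is a vertical family with companion $\big(\int_0^t\eta(1,t')\,dt'\big)\mathbf z$, so its variation is $\mathbf z(x,0)$. The derivative of $D$ is the identity, so $\partial_rP(0,0)=\mathbf z(x,0)\neq0$. This is a contradiction.
\end{proof}

\subsection{Symplectic groupoids}\label{sub:poisson}

Let $(M,\Pi)$ be a Poisson manifold, and let $A=T^*M$, with $\rho(\xi)=\Pi(\xi,\cdot)$ and $[df,dg]=d(\Pi(df,dg))$. A $2$-form $\Omega$ on a diffeological space assigns a $2$-form $p^*\Omega$ to each plot $p$, compatibly with precomposition. On an elastic space it defines, by (E1), an alternating bilinear form on each tangent space.

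Let $\omega_{\mathrm{can}}=d\xi_i\wedge dx^i$ be the canonical form on $T^*M$, with repeated indices summed. For a smooth family of words $q\colon V\to W_\epsilon$, write $q^t\colon V\to T^*M$ for its value at time $t$, and set
\[
\Omega_q\coloneqq\int_0^k(q^t)^*\omega_{\mathrm{can}}\,dt.
\]
This is a closed $2$-form on $V$. It is additive under products, it changes sign under inversion, and it vanishes on families of zero paths.

\begin{lemma}\label{lem:moment}
Let $v(r)$ be a curve in $V$ such that $u_r=q(v(r))$ has constant source. Then, for all $Y\in T_{v(0)}V$,
\[
\Omega_q(\dot v(0),Y)=\big\langle\var(u)(0),\,T(\beta q)Y\big\rangle.
\]
\end{lemma}
\begin{proof}
Let $b$ be the companion of $u$, and let a prime denote the derivative of $q$ along $Y$. In local coordinates, where $q=(x^i,u_i)$, the path equation and \eqref{eq:morphism} give
\[
\partial_tx'^j=\partial_l\Pi^{ij}x'^lu_i+\Pi^{ij}u'_i,\qquad
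\partial_rx^i=-\Pi^{ij}b_j,\qquad
\partial_ru_l=\partial_tb_l+\partial_l\Pi^{ij}u_ib_j.
\]
The integrand is therefore
\[
\partial_ru_l\,x'^l-u'_i\,\partial_rx^i=\partial_tb_l\,x'^l+\big(\partial_l\Pi^{ij}x'^lu_i+\Pi^{ij}u'_i\big)b_j=\partial_t\langle b,x'\rangle.
\]
The function $\langle b,x'\rangle$ is continuous on $[0,k]$ and vanishes at $0$. Integrating gives the claim.
\end{proof}

\begin{maintheorem}{IV}
For every Poisson manifold $M$, the groupoid $\cF(T^*M)$ carries a closed multiplicative $2$-form which is non-degenerate on every tangent space, and for which the target map is Poisson.
\end{maintheorem}

Multiplicativity means that $m^*\Omega=\pr_1^*\Omega+\pr_2^*\Omega$ on composable pairs, where $m$ is the multiplication. The last assertion means that, for all $f,g\in C^\infty(M)$, the vector field $X$ with $\Omega(X,\cdot)=d(f\beta)$ is smooth and satisfies $X(g\beta)=\Pi(df,dg)\circ\beta$.

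\begin{proof}
For $w\in W$, let $\omega_w$ be the closed form $\Omega_{\kappa_w(\cdot,0)}$ on $N_{[w]}$. Given a smooth family $q=\kappa_w(n,z)$, consider $Q(r,v)=\kappa_w(n(v),rz(v))$. The form $\Omega_Q$ is closed, and its contraction with $\partial_r$ vanishes by Lemma \ref{lem:moment}. So its restrictions to $r=0$ and $r=1$ agree, that is,
\begin{equation}\label{eq:omega}
\Omega_q=(f_wq)^*\omega_w.
\end{equation}
Taking $q=\kappa_u(\cdot,0)$ near $o_{[u]}$, for $u\in O_w$, gives $\omega_u=h_{w,u}^*\omega_w$. Applying \eqref{eq:omega} in $O_{w^+}$ to the families $\kappa_w(\cdot,0)^+$ and $S_w$ gives $\omega_w=\omega_{w^+}=\Omega_{S_w}$. A deletion from $w$ applies to the whole family $S_w$, and so does not change $\Omega_{S_w}$. Thus $\omega_w$ depends only on $[w]$.

For a plot that is locally $p=[q]$, with $q$ admissible in $O_w$, define $p^*\Omega\coloneqq(f_wq)^*\omega_w$. Near a point where $q$ takes the value $u$, this equals $(f_uq)^*\omega_u$. It is therefore independent of $w$, and by Proposition \ref{prop:coherence}(a) it is independent of $q$. So $\Omega$ is a closed $2$-form on $F$. In the notation of Lemma \ref{lem:admissible}, equations \eqref{eq:product} and \eqref{eq:omega} give
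\[
[qq']^*\Omega=\Omega_{q_0q_0'}=\Omega_{q_0}+\Omega_{q'_0}=[q]^*\Omega+[q']^*\Omega.
\]
Hence $\Omega$ is multiplicative. In particular, inversion pulls it back to $-\Omega$.

By \eqref{eq:J}, the plot $[\kappa_w(\cdot,0)]$ represents every tangent vector at $y=[w]$. So Lemma \ref{lem:moment} and \eqref{eq:Var} give
\begin{equation}\label{eq:moment}
\Omega(X,Y)=\langle\Var X,\,T\beta\,Y\rangle\qquad(X\in V_yF,\ Y\in T_yF).
\end{equation}
Let $X\in T_yF$ lie in the kernel of $\Omega$. Pairing it with vertical vectors gives $T\beta\,X=0$. The same argument, applied to its image under inversion, gives $T\alpha\,X=0$. So $X$ is vertical. The map $T\beta$ is surjective on $T_yF\cong T_{o_y}N_y$, so \eqref{eq:moment} forces $\Var X=0$, and thus $X=0$. Therefore $\Omega$ is non-degenerate.

Finally, \eqref{eq:moment} shows that the smooth vector field $X=(df)^F$ satisfies $\Omega(X,\cdot)=d(f\beta)$. It is $\beta$-related to $\rho(df)$, so $X(g\beta)=\Pi(df,dg)\circ\beta$.
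\end{proof}

\appendix

\section{Local Lie theory}\label{sec:appendix}

This appendix states, in the form used above, two classical tools: local integration, and the flow of a section. Throughout, $A\to M$ is a Lie algebroid of rank $\ell$.

\subsection{Boxes}

Let $R\subseteq\R^2$ be a rectangle with coordinates $(r,t)$, and let $u,b\colon R\to A$ be smooth maps covering $x\colon R\to M$. Write $u=\sum u^i\xi_i(x)$ and $b=\sum b^i\xi_i(x)$, for sections $\xi_i$ and smooth coefficients. Then $u\,dt+b\,dr\colon TR\to A$ is a morphism of Lie algebroids if and only if
\begin{equation}\label{eq:morphism}
\rho u=\partial_tx,\qquad\rho b=\partial_rx,\qquad\sum(\partial_tb^i-\partial_ru^i)\,\xi_i(x)+\sum u^ib^j[\xi_i,\xi_j](x)=0.
\end{equation}

\begin{definition}\label{def:box}
A \emph{box} about $x\in M$ is a manifold $U=B\times\R^\ell$, where $B$ is an open neighborhood of $x$, together with
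\begin{itemize}
\item the projection $\alpha\colon U\to B$, and a submersion $\beta\colon U\to M$ with $\beta(x',0)=x'$;
\item a morphism of Lie algebroids $\mu\colon\ker T\alpha\to A$ that covers $\beta$ and is bijective on fibers.
\end{itemize}
For a section $\xi$ of $A$, we write $\vec\xi$ for the section of $\ker T\alpha$ with $\mu\circ\vec\xi=\xi\circ\beta$.
\end{definition}

That $\mu$ is a morphism means that $\vec\xi$ is $\beta$-related to $\rho\xi$, and that $[\vec\xi,\vec\eta\,]=\overrightarrow{[\xi,\eta]}$. Boxes exist about every point, because every Lie algebroid is the Lie algebroid of a local Lie groupoid \cite[Corollary 5.1]{CF03}; see also \cite{CMS20}. One takes coordinates near a unit that are adapted to the source map and to the units, and lets $\mu$ be right translation.

Choose finitely many sections $\xi_i$ of $A$, and smooth fiberwise linear functions $\zeta^i$ on $A$, such that $\xi=\sum\zeta^i(\xi)\,\xi_i(\ul\xi)$ for all $\xi\in A$.

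\begin{lemma}\label{lem:develop}
Let $U$ be a box.
\begin{itemize}
\item[\textup{(i)}] Let $u$ be a path, and let $g$ be a curve in an $\alpha$-fiber of $U$ with $\beta g(t_0)=\ul u(t_0)$. Then $\mu(\dot g)=u$ if and only if
\begin{equation}\label{eq:ode}
\dot g=\sum\zeta^i(u(t))\,\vec\xi_i(g).
\end{equation}
\item[\textup{(ii)}] Let $u\,dt+b\,dr\colon TR\to A$ be a morphism. Near each point of $R$ that maps into $B$, it equals $\mu\circ Tg$ for a smooth map $g$ into an $\alpha$-fiber of $U$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), the equation $\mu(\dot g)=u$ implies \eqref{eq:ode} by the definition of $\vec\xi_i$. Conversely, if \eqref{eq:ode} holds, then $\beta g$ and $\ul u$ both solve $\dot x=\sum\zeta^i(u(t))\,\rho\xi_i(x)$, so they agree. Applying $\mu$ to \eqref{eq:ode} then gives $\mu(\dot g)=u$.

For (ii), consider the vector fields $\partial_t+\sum\zeta^i(u)\vec\xi_i$ and $\partial_r+\sum\zeta^i(b)\vec\xi_i$ on $R\times U$. By the first two equations in \eqref{eq:morphism}, they are tangent to the submanifold $R\times_MU$ formed using $\beta$. By the third, they commute along it. A joint integral surface is the graph of the required map $g$.
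\end{proof}

\subsection{Flows of sections}\label{sub:flows}

Let $a_t$ be a smooth, compactly supported, time-dependent section of $A$, for $t$ in an interval $I$ containing $0$. Its \emph{flow} \cite[Appendix A]{CF03} is the family of Lie algebroid automorphisms $\Phi_t$, covering the flow $\phi_t$ of $\rho(a_t)$, determined by $\Phi_0=\id$ and
\begin{equation}\label{eq:flow}
\partial_t(\Phi_t)_*\xi=-[a_t,(\Phi_t)_*\xi]\quad\text{for all sections }\xi.
\end{equation}
It is the flow of a vector field on $A$ that depends linearly on $a_t$. For piecewise smooth $a_t$, we solve \eqref{eq:flow} piece by piece, with $\Phi_t$ continuous in $t$.

\begin{lemma}\label{lem:gauge}
Let $\Phi_t$ be a smooth family of automorphisms satisfying \eqref{eq:flow}. For a smooth map $u$ into $A$, set $\hat u\coloneqq\Phi_tu+a_t(\phi_t(\ul u))$. Then $u(t)$ is a path if and only if $\hat u(t)$ is. Likewise, $u\,dt+b\,dr$ is a morphism if and only if $\hat u\,dt+\Phi_tb\,dr$ is.
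\end{lemma}
\begin{proof}
Consider the vector bundle automorphism of the product algebroid $TI\times A$ given by
\[
(c\,\partial_t,\xi)\mapsto\big(c\,\partial_t,\ \Phi_t\xi+c\,a_t(\phi_t(\ul\xi))\big).
\]
It covers $(t,x)\mapsto(t,\phi_t(x))$ and preserves the anchor. It sends the section $\partial_t$ to $\partial_t+a$, and a time-independent section $\xi$ to $(\Phi_t)_*\xi$. These sections generate all others, and their brackets are preserved, by \eqref{eq:flow} and because each $\Phi_t$ is an automorphism. So it is an automorphism of Lie algebroids. Now compose it, or its inverse, with the morphism $(dt,u\,dt)$ or $(dt,u\,dt+b\,dr)$ into $TI\times A$, and project to $A$.
\end{proof}

\end{document}
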